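\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\e}{\epsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{Prbm}{Problem}

\title[Pluricanonical pencils on threefolds]{Optimal bounds for pluricanonical pencils on threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every complex projective 3-fold of general type has $P_{12}\geq 2$ or $P_{14}\geq 2$, and has $P_m\geq 2$ for all $m\geq 18$. The numbers $14$ and $18$ are both optimal.
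\end{abstract}
\maketitle

\section{\bf Introduction}

Let $V$ be a nonsingular complex projective variety of general type, with plurigenera $P_m=h^0(V,mK_V)$. Effective results on the pluricanonical maps of $V$ usually start from a pencil in some system $|mK_V|$. This leads to the following question.

\begin{Prbm}\label{Pb}
Find the least integers $d(n)$ and $d'(n)$ such that every $n$-fold of general type has $P_{m_0}\geq 2$ for some $m_0\leq d(n)$, and $P_m\geq 2$ for all $m\geq d'(n)$.
\end{Prbm}

Both numbers are $1$ for curves and $2$ for surfaces. For 3-folds, J.~A.~Chen and M.~Chen \cite{CC1} proved that $P_{12}>0$ and $d(3)\leq 24$. In \cite{CC2} they obtained $d(3)\leq 18$, and $P_m>0$ for $m\geq 27$; Zhang \cite{Zh} lowered $27$ to $24$. In \cite{CC3} they listed the possible baskets of singularities when $\delta(V):=\min\{m\mid P_m\geq 2\}$ is at least $13$. The values $16$ and $17$ do not occur, and $18$ requires one particular basket, of volume $\frac1{1170}$. Recently Bie, Du and Yu \cite{BDY1} proved that the canonical volume is at least $\frac1{420}$, and in \cite{BDY2} they classified the case of equality. Their bound removes $\delta=18$, but it leaves baskets with $\delta=15$.

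Our main result is the following.

\begin{thm}\label{main}
Every nonsingular projective 3-fold of general type satisfies:
\begin{itemize}
\item[(1)] at least one of $P_6$, $P_8$, $P_{10}$ is positive;
\item[(2)] $P_{12}\geq 2$ or $P_{14}\geq 2$;
\item[(3)] $P_m\geq 2$ for all $m\geq 18$.
\end{itemize}
\end{thm}

\begin{exmp}
The canonical 3-fold called Altair in \cite[Theorem 1.1]{BDY2} has $p_g=0$, $\chi(\OO)=2$, $K^3=\frac1{420}$ and basket
$$\{4\times(1,2),(3,7),2\times(2,5),2\times(3,8),2\times(1,3),(1,5)\}.$$
By Riemann--Roch, its plurigenera $P_1,\dots,P_{18}$ are
$$0,0,0,0,1,0,0,1,0,1,0,1,1,2,2,2,1,3.$$
Thus $\delta=14$ and $P_{17}=1$.
\end{exmp}

So Problem \ref{Pb} is settled in dimension three.

\begin{cor}
$d(3)=14$ and $d'(3)=18$.
\end{cor}

We do not know whether (1) is optimal; see Remark \ref{open}.

The idea of the proof is as follows. An argument of Chen and Jiang \cite{CJ} reduces the problem to $\chi(\OO_V)\leq 3$. We then use combinations of plurigenera in which $\chi(\OO_V)$ cancels and the contributions of most singularities of small index vanish. For instance,
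$$P_{18}=840K^3+P_2+P_3+P_4+P_5+P_6+(\text{local terms}),$$
and the local terms are rarely negative. Such identities turn the volume bound of \cite{BDY1} into lower bounds for single plurigenera. One further estimate treats all $m\geq 22$ together. Two baskets survive, one with $\delta=15$ and one with $P_{19}=1$. Both have $\chi=3$ and volume above $\frac1{420}$. We exclude them using the divisor along which two holomorphic 2-forms become dependent, a tool taken from \cite{BDY1}.

Section 2 contains the numerical preparation and Section 3 the geometric one. Theorem \ref{main} is proved in Section 4. The results that we quote from the preprints \cite{BDY1,BDY2} for that proof are stated in Theorem \ref{BDY}.

Throughout, $X$ is a minimal model of $V$, with $\bQ$-factorial terminal singularities. We write $K=K_X$, $\chi=\chi(\OO_X)$ and $q=h^1(\OO_X)$.

\section{\bf Baskets of singularities}

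\begin{setup}{\bf Riemann--Roch.}
Let $B$ be Reid's basket of $X$. It is a finite collection of points $Q=(b,r)$, where $b,r$ are coprime and $0<b\leq r/2$. We call $r$ the index and $b/r$ the slope of $Q$. Put $\psi(x)=\frac12\{x\}(1-\{x\})$ and
$$l_Q(m)=r\sum_{j=1}^{m-1}\psi(jb/r),\qquad \lambda_m=\frac{m(m-1)(2m-1)}{12}.$$
By \cite[\S10]{YPG} and vanishing,
\begin{equation}\label{RR}
P_m=\lambda_mK^3-(2m-1)\chi+\sum_{Q\in B}l_Q(m)\qquad(m\geq 2).
\end{equation}
Miyaoka's inequality $K\cdot c_2\geq 0$ (see \cite{Mi} and \cite[10.3]{YPG}) reads
\begin{equation}\label{Miy}
\sum_{Q\in B}\Big(r-\frac1r\Big)\geq 24\chi .
\end{equation}
\end{setup}

\begin{setup}\label{pack}{\bf The canonical sequence.}
We recall the construction of \cite[\S2]{CC1}. A prime packing of level $n$ replaces two points $(b_1,r_1)$, $(b_2,r_2)$ with $|b_1r_2-b_2r_1|=1$ and $r_1+r_2=n$ by $(b_1+b_2,n)$. There is a sequence
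$$B^{(0)}=B^{(4)}\succcurlyeq B^{(5)}\succcurlyeq B^{(6)}\succcurlyeq\cdots$$
ending at $B$, in which $B^{(0)}$ consists of points $(1,r)$, and $B^{(n)}$ arises from $B^{(n-1)}$ by $\e_n$ prime packings of level $n$. Keeping $\chi$ and $P_2$ fixed, \eqref{RR} assigns a formal volume and formal plurigenera to each $B^{(n)}$. By \cite[Lemmas 2.8 and 2.16]{CC1}, a prime packing of level $n$ lowers the volume by $1/(r_1r_2n)$, and raises $\sum_Q l_Q(k)$ by $\lambda_k/(r_1r_2n)$ for every $k\leq n$.

Let $n_r$ be the multiplicity of $(1,r)$ in $B^{(0)}$, and let $\tau=\sum_{r\geq 6}n_r$. The number of packings in the sequence that produce a given point is denoted as follows.
{\small
$$\begin{array}{cccccccccc}
(3,7)&(2,7)&(3,8)&(4,9)&(2,9)&(3,10)&(5,11)&(4,11)&(3,11)&(5,12)\\ \hline
\kappa&\eta&\e_8&\zeta&\xi&\e_{10}&\alpha&\beta&\gamma&\e_{12}
\end{array}$$}%
Thus $\e_7=\kappa+\eta$ and $\e_9=\zeta+\xi$. Since each packing uses up its two ingredients,
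\begin{equation}\label{avail}
\begin{gathered}
\alpha\leq\zeta,\qquad \zeta+\e_{12}\leq\kappa,\qquad \beta\leq\e_8,\\
\gamma+\e_{10}\leq\eta,\qquad \xi\leq n_5,\qquad \eta+\xi+\gamma\leq n_4 .
\end{gathered}
\end{equation}
In particular $2\gamma\leq n_4$.
\end{setup}

\begin{setup}{\bf Relations with the plurigenera.}
Suppose that $P_2=0$. Formulae (3.6)--(3.13) of \cite{CC1} give
\begin{equation}\label{init}
\begin{aligned}
n_2&=5\chi-4P_3+P_4,\qquad n_3=4\chi+2P_3-3P_4+P_5,\\
n_4&=\chi+P_3+2P_4-P_5-n_5-\tau,\\
\e_5&=2\chi-P_3+2P_5-P_6-n_5-\tau,
\end{aligned}
\end{equation}
and
\begin{align}
n_5+2\tau&=P_4+P_5+P_6-P_3-P_7,\label{e6}\\
\e_7&\leq\chi-P_3+P_6+P_7-P_8-\tau,\label{e7}\\
\e_8&\leq P_5+P_6+P_8-P_3-P_4-P_9-\tau,\label{e8}\\
\e_{12}&\leq\eta-\chi-3P_3+2P_5+P_6-P_7+P_8\label{e12}\\
&\qquad+P_{12}-P_{13}-n_5-3\tau .\notag
\end{align}
The last three are equalities when $\tau=0$. If $P_3=\tau=0$, the formulae for $\e_{10}$ and $\e_9$ in \cite[\S3]{CC1} become
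\begin{align}
\eta&=P_6+P_7+P_{10}-P_4-P_5-P_{11}-\e_{10},\label{a}\\
\zeta+\xi&=P_7+P_8+P_9-P_4-P_5-P_{11}-\e_{10}.\label{b}
\end{align}
If also $P_4=0$, then $\e_{11}=\alpha+\beta+\gamma$ and
\begin{gather}
\e_{11}=\chi-P_6-P_7-P_8+2P_{11}-P_{12}+\e_{10}+\xi,\label{c}\\
P_{13}+\e_{12}+\kappa=P_5+P_6+P_7+P_{12},\label{d}\\
P_{13}+\e_{11}+\e_{12}=P_{10}+P_{11}+\xi,\label{f}\\
P_{14}=\chi-P_7-P_8+P_{11}+P_{13}-\alpha-\e_{13}.\label{g}
\end{gather}
Here \eqref{c} and \eqref{d} rewrite the formulae for $\e_{11}$ and $\e_{12}$ in \cite[\S3]{CC1}. Adding them and using \eqref{e7} and \eqref{a} gives \eqref{f}. Finally, in the notation of \cite{CC1}, equation \eqref{g} is the relation $\e_{13}=\Delta^{13}(B^{(12)})-\Delta^{13}(B)$, where $\Delta^{13}(B)=275\chi-P_{13}+P_{14}$ and
$$\Delta^{13}(B^{(12)})=36n_2+22n_3+15n_4+11n_5-3\e_5-\e_7-\e_8-\e_9-\e_{10}-\alpha .$$
\end{setup}

\begin{setup}\label{ass}{\bf Assumption:} $P_2=0$, $1\leq\chi\leq 3$, and $P_k\leq 1$ for $k\leq 7$.
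\end{setup}

Under this assumption \eqref{e6} gives $n_5+2\tau\leq 3$, so $\tau\leq 1$. Suppose that $(1,r)\in B^{(0)}$ with $r\geq 6$. Then, as in \cite[Lemma 3.1]{BDY1}, the volume of $B^{(5)}$ is
$$\frac{\chi-3P_3+P_5+2P_6-n_5-13}{60}+\frac1r\leq\frac1r-\frac7{60},$$
whence $r\leq 8$. So each $B^{(n)}$ has exactly $\tau$ points of slope less than $\frac15$, and such a point is one of $(2,11)$, $(1,6)$, $(1,7)$, $(1,8)$.

\begin{setup}{\bf Five combinations of plurigenera.} Put
\begin{align*}
E_{14}&=P_{14}+2P_{12}-4P_2-4P_3-3P_4-P_5-P_6,\\
E_{18}&=P_{18}-P_2-P_3-P_4-P_5-P_6,\\
E_{19}&=P_{19}-P_4-P_5-P_{11},\\
E_{20}&=2P_{20}+P_8+P_9-4P_2-5P_3-5P_4-3P_5-P_6,\\
E_{21}&=2P_{21}+P_8+P_9-P_3-P_4-3P_5-3P_6-2P_{11}.
\end{align*}
Let $w_m(Q)$ be the number obtained from $E_m$ on replacing each $P_k$ by $l_Q(k)$, and extend $w_m$ additively to baskets. When \eqref{RR} is substituted in $E_m$, the terms in $\chi$ cancel. Together with \ref{pack} this gives
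\begin{equation}\label{key}
E_m=\Lambda_mK^3+w_m(B)\geq\Lambda_mK^3+w_m(B^{(n)})\qquad(n\geq m-1),
\end{equation}
where $\Lambda_{14}=\Lambda_{18}=\Lambda_{19}=840$ and $\Lambda_{20}=\Lambda_{21}=2520$.

All five functions $w_m$ vanish at $(1,2)$, $(2,5)$, $(3,8)$, $(1,3)$, $(2,7)$, $(1,4)$ and $(1,5)$. The tables below list the integers $r\,w_m(Q)$, computed from the definition, at every other point that can lie in $B^{(n)}$, $n\leq 20$, under Assumption \ref{ass}. Points are labelled by their slopes.
{\small
$$\begin{array}{c|rrrrrrrrrrrr}
\text{I}&\frac9{19}&\frac8{17}&\frac7{15}&\frac6{13}&\frac5{11}&\frac9{20}&\frac49&\frac7{16}&\frac37&\frac8{19}&\frac5{12}&\frac7{17}\\[2pt] \hline
rw_{14}&151&113&75&37&10&40&6&40&7&67&24&48\\
rw_{18}&56&28&15&11&10&40&6&8&0&10&0&-3\\
rw_{19}&37&11&0&-2&-1&0&-3&-8&0&10&0&-3\\
rw_{20}&168&118&90&72&52&160&18&40&0&-8&0&8\\
rw_{21}&92&50&30&20&8&0&0&8&0&-8&0&8
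\end{array}$$
$$\begin{array}{c|rrrrrrr}
\text{II}&\frac7{18}&\frac5{13}&\frac7{19}&\frac4{11}&\frac5{14}&\frac6{17}&\frac7{20}\\[2pt] \hline
rw_{14}&24&8&13&2&28&54&80\\
rw_{18}&24&8&13&2&0&3&20\\
rw_{19}&-12&-5&13&2&0&3&20\\
rw_{20}&18&11&20&17&42&77&140\\
rw_{21}&18&11&-18&-5&-14&-25&-20
\end{array}$$
$$\begin{array}{c|rrrrrrrrr}
\text{III}&\frac6{19}&\frac5{16}&\frac4{13}&\frac3{10}&\frac5{17}&\frac5{18}&\frac3{11}&\frac4{15}&\frac5{19}\\[2pt] \hline
rw_{14}&65&40&15&0&12&6&-3&15&33\\
rw_{18}&27&8&2&0&-5&24&8&15&33\\
rw_{19}&46&24&15&10&12&-12&-3&0&14\\
rw_{20}&62&40&32&20&36&0&2&0&4\\
rw_{21}&24&8&6&0&2&0&2&0&4
\end{array}$$
$$\begin{array}{c|rrrrrrrrr}
\text{IV}&\frac4{17}&\frac3{13}&\frac29&\frac3{14}&\frac4{19}&\frac2{11}&\frac16&\frac17&\frac18\\[2pt] \hline
rw_{14}&41&19&6&28&50&6&6&21&32\\
rw_{18}&7&6&6&14&31&-5&0&0&0\\
rw_{19}&-10&-7&-3&0&12&-16&-6&0&0\\
rw_{20}&38&18&0&0&-2&7&-6&14&32\\
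rw_{21}&72&44&18&28&36&-15&-18&-14&0
\end{array}$$}
\end{setup}

For large $m$ we use an estimate whose error term does not depend on $m$.

\begin{lem}\label{window}
Suppose that $\tau=0$. Then, for all $m\geq 14$,
$$P_m\geq P_{m-12}+P_6+P_7+6(m-6)(m-7)K^3-\Theta,$$
where
$$\Theta=\tfrac47\e_7+\tfrac27\eta+\tfrac12\e_8+\tfrac37\zeta+\tfrac13\xi+\tfrac17\e_{10}+\tfrac1{11}\alpha+\tfrac7{22}\beta+\tfrac{32}{77}\gamma .$$
\end{lem}

\begin{proof}
By \eqref{RR}, the number $P_m-P_{m-12}-P_6-P_7$ equals
$$6(m-6)(m-7)K^3+\sum_{Q\in B}\big(l_Q(m)-l_Q(m-12)-l_Q(6)-l_Q(7)\big).$$
The periodic function $t\mapsto\sum_{j=0}^{11}\psi(t+jb/r)$ is concave between consecutive values of $t$ at which some $t+jb/r$ is an integer. So it attains its minimum at such a value. Since $\psi$ is even, this shows that
$$l_Q(m)-l_Q(m-12)\geq\min_{1\leq i\leq 6}\big(l_Q(i)+l_Q(13-i)\big).$$
Hence the summand at $Q$ is at least $-\vartheta(Q)$, where
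$$\vartheta(Q)=\max_{1\leq i\leq 6}\big(l_Q(6)+l_Q(7)-l_Q(i)-l_Q(13-i)\big).$$
We have $\lambda_6+\lambda_7\leq\lambda_i+\lambda_{13-i}$. So, by \ref{pack}, a prime packing of level at least $12$ does not increase $\sum\vartheta(Q)$, and it suffices to sum $\vartheta$ over $B^{(11)}$. The function $\vartheta$ vanishes at points of index at most $5$. Its other values are
$$\begin{array}{c|ccccccccc}
b/r&\frac37&\frac27&\frac38&\frac49&\frac29&\frac3{10}&\frac5{11}&\frac4{11}&\frac3{11}\\[2pt] \hline
r\vartheta&4&6&4&9&3&10&12&9&14
\end{array}$$
and the sum over $B^{(11)}$ is $\Theta$.
\end{proof}

\section{\bf Pencils and holomorphic 2-forms}

The next lemma is a variant of the estimates in \cite{CC2,CC3}. Allowing a pseudo-effective difference, and applying this to 2-forms as in Corollary \ref{red}(ii), are ideas of Chen and Jiang \cite[\S2]{CJ}.

\begin{lem}\label{pencil}
Let $Y$ be a nonsingular projective 3-fold of general type, and let $F$ be a general fibre of a fibration $Y\to\bP^1$. If $kK_Y-F$ is pseudo-effective, then $P_m(Y)\geq 2$ for all $m\geq 2k+3$.
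\end{lem}

\begin{proof}
The divisor $(m-2)K_Y-2F$ is big. Write it as $A+G$ up to $\bQ$-linear equivalence, with $A$ ample and $G$ effective. Let $\pi\colon Y'\to Y$ be a log resolution of $G$ and of $|5(K_Y+F)|$, and write $\pi^*|5(K_Y+F)|=|H|+E$ with $|H|$ free. Let $F'$ be a general fibre in $Y'$, and let $M$ be the pullback to $F'$ of the canonical divisor of its minimal model. By Kawamata's extension theorem \cite[Theorem A]{Ka99}, $|5(K_Y+F)|$ restricts onto $|5K_F|$. Since $|5M|$ is free, $H|_{F'}\sim 5M$.

The $\bQ$-divisor
$$R=\pi^*((m-1)K_Y-F)-\tfrac15E-\pi^*G\sim_{\bQ}\pi^*A+\tfrac15H$$
is nef and big, and so is $N=R|_{F'}-M$. Kawamata--Viehweg vanishing on $Y'$ and on $F'$, with Riemann--Roch on $F'$, gives
\begin{align*}
P_m&\geq h^0(K_{Y'}+\lceil R\rceil+F')\geq h^0(K_{F'}+M+\lceil N\rceil)\\
&=h^0(K_{F'}+\lceil N\rceil)+M^2+M\cdot\lceil N\rceil .
\end{align*}
The last two terms are positive integers.
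\end{proof}

\begin{cor}\label{red}
Suppose that $q=0$ and that $P_m\leq 1$ for some $m\geq 7$.
\begin{itemize}
\item[(i)] $P_k\leq 1$ whenever $2k+3\leq m$.
\item[(ii)] If $P_2=0$, then $1\leq\chi\leq 3$. If moreover $\chi=3$, then $V$ has two holomorphic 2-forms that are independent at a general point.
\end{itemize}
\end{cor}

\begin{proof}
As $q=0$, any pencil yields a fibration over $\bP^1$ after resolution and Stein factorization. So (i) follows from Lemma \ref{pencil}.

In (ii) we have $\chi=1+h^{2,0}$. Let $\omega_1,\dots,\omega_\rho$ be a maximal set of holomorphic 2-forms independent at a general point. Then $\rho\leq 2$, because $\det\Omega_V^2=2K_V$. It remains to show that $h^{2,0}=\rho$. If not, some holomorphic 2-form equals $\sum f_i\omega_i$ with a nonconstant rational coefficient, say $f_1$. Pass to a nonsingular model $Y$ on which $f_1$ is a morphism, and let $F$ be a connected component of its general fibre. Let $\mathcal F\subset\Omega_Y^2$ be the saturation of the subsheaf generated by the $\omega_i$. Then $f_1$ is a ratio of two sections of $\det\mathcal F$, so $\det\mathcal F-F$ is effective. By \cite{CP}, the class $\det(\Omega_Y^2/\mathcal F)=2K_Y-\det\mathcal F$ is pseudo-effective. Lemma \ref{pencil} with $k=2$ now contradicts $P_m\leq 1$.
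\end{proof}

The divisor $Z$ in the next proof, the bound on its degree, and the use of the Bott connection come from \cite{BDY1}. They are applied there in volume below $\frac1{420}$. We need a statement for larger volume, so we give a full proof.

\begin{prop}\label{small}
Suppose that $P_3=0$, that $K^3<\frac9{196}$, and that $V$ has holomorphic 2-forms $\omega_1,\omega_2$ independent at a general point. Then $X$ contains a prime divisor $T$ with
$$0<K^2T\leq\tfrac23K^3\qquad\text{and}\qquad K^2T+KT^2\geq 0 .$$
\end{prop}

\begin{proof}
{\bf Step 1.} Let $U$ be the smooth locus of $X$. For a local generator $\nu$ of $K_U$, define vector fields $v_i$ by $\omega_i=\iota_{v_i}\nu$, and put $\theta=\iota_{v_1}\iota_{v_2}\nu\neq 0$. Replacing $\nu$ by $u\nu$ divides $v_i$ and $\theta$ by $u$. Thus $\theta\otimes\nu$ is a global section of $\Omega_U^1(K)$. Likewise $(\theta\wedge d\theta)\otimes\nu^2$ is a global section of $3K$, so $\theta\wedge d\theta=0$.

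Let $Z$ be the divisor of zeros of $\theta$. The rank two subsheaf $\ker\theta$ of the tangent sheaf has first Chern class $Z-2K$. The tangent sheaf of the canonical model is semistable with respect to the canonical class \cite[Theorem A]{Gu}, and degrees against $K^2$ may be computed on that model. Hence $\frac12K^2(Z-2K)\leq-\frac13K^3$, that is,
\begin{equation}\label{Z}
K^2Z\leq\tfrac43K^3 .
\end{equation}

{\bf Step 2.} We show that every nonzero $\omega\in\langle\omega_1,\omega_2\rangle$ pulls back to a nonzero 2-form on some component of $Z$. Suppose not. Write locally $\omega=\iota_v\nu$ and $\theta=z\theta_0$, where $z$ is an equation of $Z$. Then $v$ is tangent to each component of $Z$, so $v(z)/z$ is regular. From $\theta_0(v)=0$ and $\theta_0\wedge d\theta_0=0$ we get $\iota_vd\theta_0=h_0\theta_0$. The function $h_0$ is regular, as $\theta_0$ has no zeros in codimension one. Therefore $\iota_vd\theta=h\theta$, with $h=h_0+v(z)/z$ regular.

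Replacing $\nu$ by $u\nu$ changes $h\nu$ into $h\nu-\frac{du}u\wedge\omega$. So the local 3-forms $h\nu$ show that $c_1(K)\cup\omega=0$ in $H^1(U,K_U)$. Let $\pi\colon Y\to X$ be a resolution that is an isomorphism over $U$. We have $H^1(Y,K_Y)=H^1(X,K_X)$ by Grauert--Riemenschneider vanishing. This group injects into $H^1(U,K_U)$, because $X\setminus U$ is finite and $\OO_X(K_X)$ is reflexive. Hence $\int_Yc_1(\pi^*K)\wedge\omega\wedge\bar\omega=0$. But this integral is positive, since $\pi^*K$ is the sum of an ample and an effective $\bQ$-divisor.

{\bf Step 3.} Let $T$ be a component of $Z$ whose resolution $\tilde T$ has $p_g>0$, and let $L$ be the pullback of $K$ to $\tilde T$. As $T$ is not uniruled, it is not contracted on the canonical model \cite[Theorem 2]{Ka91}. So $L^2=K^2T>0$. Since $X$ has isolated singularities and $L$ is nef, adjunction gives
$$0\leq L\cdot K_{\tilde T}\leq K^2T+KT^2 .$$
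If $Z$ has two such components, then one of them satisfies the proposition, by \eqref{Z}.

Otherwise Step 2 shows that there is exactly one, and that $p_g(\tilde T)\geq 2$. We derive a contradiction. The Hodge index inequality $K^3\cdot KT^2\leq(K^2T)^2$ and \eqref{Z} give $L\cdot K_{\tilde T}\leq\frac73L^2$ and $L^2\leq\frac43K^3<\frac3{49}$. Hence
\begin{equation}\label{LK}
L\cdot K_{\tilde T}<1,\qquad (L\cdot K_{\tilde T})^2<\tfrac13L^2 .
\end{equation}
By the Hodge index theorem, there is then no nef $\bQ$-divisor $D$ on $\tilde T$ with $D^2\geq\frac13$ and $L\cdot D\leq L\cdot K_{\tilde T}$. In particular $\tilde T$ is not of general type, so it is properly elliptic.

Let $\Gamma$ be a general elliptic fibre. Since $p_g\geq 2$, the class $K_{\tilde T}-\Gamma$ is effective and vertical. Thus $0<L\cdot\Gamma<1$. As $K$ is Cartier on $U$, the image of $\Gamma$ meets $X\setminus U$. So some horizontal curve $C\subset\tilde T$ maps to a point of $X$, and $L\cdot C=0$.

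Successively contract $(-1)$-curves that meet the image of $C$ with intersection number at most $3$, until none is left. All these curves are vertical. Call the result $\sigma\colon\tilde T\to T'$, and put $C'=\sigma(C)$ and $D'=K_{T'}+\frac13C'$. Then $K_{\tilde T}+\frac13C-\sigma^*D'$ is effective, so $L\cdot\sigma^*D'\leq L\cdot K_{\tilde T}$. The only $K_{T'}$-negative curves are $(-1)$-curves, so $D'$ is nonnegative on every curve other than $C'$. Also $K_{T'}C'\geq\Gamma C'\geq 1$, whence
$$D'C'=\tfrac23K_{T'}C'+\tfrac13(K_{T'}+C')C'\geq 0 .$$
Thus $D'$ is nef, and $D'^2\geq D'K_{T'}\geq D'\Gamma\geq\frac13$. Taking $D=\sigma^*D'$ gives the contradiction.
\end{proof}

\begin{cor}\label{two}
Suppose that $q=P_2=P_3=0$, $\chi=3$, and $P_m\leq 1$ for some $m\geq 7$. Then $B$ is neither of
\begin{align*}
B_a&=\{6\times(1,2),(5,11),4\times(2,5),(3,8),4\times(1,3),(2,7),2\times(1,4)\},\\
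B_b&=\{8\times(1,2),(4,9),(3,7),(5,13),6\times(1,3),(2,7),(2,9)\}.
\end{align*}
\end{cor}

\begin{proof}
The volumes are $\frac{23}{9240}$ and $\frac2{819}$. By Corollary \ref{red}, Proposition \ref{small} applies; let $T$ be the divisor it provides.

We recall the congruences of \cite[\S2]{BDY1}. If a Weil divisor $D$ is locally equivalent to $i_QK$ at $Q$, then \cite[10.2, 10.3]{YPG} give
$$\chi(\OO_X(D+K))-\chi(\OO_X(D))=\tfrac12KD^2-2\chi+\sum_Qr\,\psi(i_Qb/r).$$
Hence $KD^2-\sum b^2i_Q^2/r+\sum bi_Q\in 2\bZ$. Apply this to $K$, $T$ and $K+T$, and let $i_Q$ now refer to $T$. Modulo $\bZ$ we obtain
$$K^3\equiv\sum\frac{b^2}r,\qquad K^2T\equiv\sum\frac{b^2i_Q}r,\qquad KT^2\equiv\sum\frac{b^2i_Q^2}r .$$
Let $I$ be the least common multiple of the indices. Then $x=IK^3$, $y=IK^2T$ and $z=IKT^2$ are integers. As $I$ is even, $y\equiv z\pmod 2$. A prime that divides the index of exactly one point of $B$ divides $N=y^2-xz$. The Hodge index inequality and Proposition \ref{small} give
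$$1\leq y\leq\tfrac23x,\qquad 0\leq N\leq y^2+xy .$$

For $B_a$ we have $x=23$, $y\leq 15$ and $N\leq 570$, and $2\cdot7\cdot11$ divides $N$. Also $N\equiv y^2\not\equiv 0\pmod{23}$. So $(N,y)$ is $(154,4)$, $(308,3)$ or $(462,5)$. Each pair violates $N\leq y^2+23y$.

For $B_b$ we have $x=4$, $y\leq 2$ and $N\leq 12$, and $13$ divides $N$. So $N=0$ and $(y,z)=(2,1)$, contrary to $y\equiv z\pmod 2$.
\end{proof}

\section{\bf Main results}

We first state the known results that we use.

\begin{thm}\label{known}
{\rm(i) (\cite[Theorem 1.1]{CC1})} $P_{12}\geq 1$.

{\rm(ii) (\cite{CH})} If $q>0$, then the $m$-canonical map is birational for all $m\geq 7$.
\end{thm}

\begin{thm}\label{BDY}
{\rm(i) (\cite[Theorem 1.1]{BDY1})} $K^3\geq\frac1{420}$.

{\rm(ii) (\cite[Theorem 1.1]{BDY2})} If $K^3=\frac1{420}$, then either the canonical model is a hypersurface of degree $46$ in $\bP(4,5,6,7,23)$, or $B$ is one of
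\begin{gather*}
\{7\times(1,2),(3,7),2\times(2,5),2\times(1,3),3\times(1,4),(1,5)\},\\
\{4\times(1,2),(3,7),2\times(2,5),2\times(3,8),2\times(1,3),(1,5)\}.
\end{gather*}
\end{thm}

By Theorem \ref{known}(ii), we may assume from now on that $q=0$. By Theorem \ref{BDY}(i), the term $\Lambda_mK^3$ in \eqref{key} is at least $2$ for $m=14,18,19$, and at least $6$ for $m=20,21$.

\begin{lem}\label{reduce}
Assumption \ref{ass} holds if $P_{12},P_{14}\leq 1$, or if $P_m\leq 1$ for some $m\geq 18$.
\end{lem}

\begin{proof}
Corollary \ref{red}(i) gives $P_k\leq 1$ for $k\leq 5$ in the first case, and for $k\leq 7$ in the second. In the first case we also have $P_6\leq P_{12}$ and $P_7\leq P_{14}$. If $P_2>0$, then $P_7\geq P_5$, and \eqref{e6} in its general form \cite[(3.10)]{CC1} gives $P_4+P_6\geq 3P_2\geq 3$, which is impossible. Now apply Corollary \ref{red}(ii).
\end{proof}

The following baskets have $P_2=0$ when $\chi=1$ and $\chi=2$, respectively:
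\begin{align*}
B_1&=\{2\times(1,2),(3,7),(2,5),2\times(1,3),(1,4)\},\\
B_2&=\{4\times(1,2),(4,9),2\times(2,5),(3,8),3\times(1,3),2\times(1,4)\}.
\end{align*}
Their volumes are $\frac1{420}$ and $\frac1{360}$. Both have $\sum r=26\chi$ and $\sum\frac1r>2\chi$, so both violate \eqref{Miy}.

\begin{thm}\label{t1}
At least one of $P_6$, $P_8$, $P_{10}$ is positive.
\end{thm}

\begin{proof}
Otherwise $P_1=\dots=P_6=0$ and $\chi\geq 1$. By \eqref{e6} and \eqref{e8}, we have $n_5=\tau=P_7=P_9=\e_8=0$. Then \eqref{a}, \eqref{b} and \eqref{f} give $\eta=P_{11}=0$ and $\e_9=\dots=\e_{12}=0$. So $B^{(12)}$ consists of $\chi$ copies of $B_1$. It admits no prime packing of level greater than $12$. Hence $B=B^{(12)}$, which contradicts \eqref{Miy}.
\end{proof}

\begin{thm}\label{t2}
$P_{12}\geq 2$ or $P_{14}\geq 2$.
\end{thm}

\begin{proof}
Suppose that $P_{12}=1$ and $P_{14}\leq 1$, so that Assumption \ref{ass} holds. Put $w=w_{14}(B^{(13)})$. By \eqref{key},
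\begin{equation}\label{w14}
4P_3+3P_4+P_5+P_6+w\leq 1 .
\end{equation}
The only point with $w_{14}<0$ is $(3,11)$, and $2\gamma\leq n_4\leq 6$. So $w\geq-\frac3{11}\gamma>-1$. It follows that $P_3=P_4=0$ and $P_5+P_6\leq 1$. Consequently $\tau=0$ and $\gamma\leq 1$.
\medskip

\noindent{\bf Case 1.} $P_5+P_6=1$.

Here $w\leq 0$. The points of Tables I and IV and the points of index $13$ all have $w_{14}\geq\frac8{13}$, so none lies in $B^{(13)}$. Thus $\kappa=\xi=\alpha=\e_{12}=\e_{13}=0$. By \eqref{d} and \eqref{g}, $P_{14}=\chi-P_8+P_{11}+2$. On the other hand $\e_{10}\leq\e_7$, so \eqref{c} and \eqref{e7} give
$$0\leq\e_{11}\leq 2(\chi-P_8+P_{11})-1 .$$
Hence $P_{14}\geq 3$, a contradiction.
\medskip

\noindent{\bf Case 2.} $P_5=P_6=0$.

Then $P_7=n_5=\xi=0$ and $\kappa+\eta=\chi-P_8$. Equation \eqref{d} and $\e_{12}\leq\kappa$ give $\e_{12}=0$ and $P_{13}+\kappa=1$. Put $t=P_{11}+\e_{10}$. From \eqref{e8}, \eqref{b}, \eqref{c} and \eqref{g} we get
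\begin{gather}
\e_8=P_8-P_9,\qquad P_8+P_9=\zeta+t,\label{z1}\\
\alpha+\beta=(\eta-\gamma-\e_{10})+2t+\kappa-1,\label{z2}\\
\eta+P_{11}\leq\alpha+\e_{13}.\label{z3}
\end{gather}
The bracket in \eqref{z2} is nonnegative by \eqref{avail}.
\medskip

\noindent{\bf Subcase 2-I.} $\kappa=0$.

Now $\zeta=\alpha=0$ and $2t-1\leq\beta\leq\e_8\leq t$, so $\beta=\e_8=t\leq 1$. No point $(3,8)$ is left in $B^{(12)}$. So a packing of level $13$ can only produce $(4,13)$, and $\e_{13}\leq\e_{10}\leq\eta-\gamma$. By \eqref{z3}, $P_{11}=\gamma=0$ and $\eta=\e_{10}=\e_{13}=t$. Then \eqref{z2} forces $t=1$. Thus $w\geq\frac2{11}+\frac{15}{13}$, contrary to \eqref{w14}.
\medskip

\noindent{\bf Subcase 2-II.} $\kappa=1$.

The basket $B^{(13)}$ contains one of $(3,7)$, $(4,9)$, $(5,11)$, $(6,13)$, where $w_{14}$ equals $1$, $\frac23$, $\frac{10}{11}$, $\frac{37}{13}$. Since $\frac23+\frac8{13}-\frac3{11}>1$, inequality \eqref{w14} gives $\e_{13}=0$.

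If $\alpha=0$, then $\eta=t=0$ by \eqref{z3}, and $\beta=0$ by \eqref{z2}. By \eqref{z1}, $P_9=0$ and $\e_8=P_8=\zeta=\chi-1$. So $B^{(13)}$ is $B_1$ or $B_2$.

If $\alpha=1$, then $\eta+P_{11}\leq 1$, and $\gamma=1$ would make the right side of \eqref{z2} zero. So $\gamma=0$. Then $\beta=0$, because $\frac{10}{11}+\frac2{11}>1$. Now \eqref{z2} gives $t=0$ and $\eta=1$, and \eqref{z1} gives $\e_8=P_8=1$. So $\chi=3$ and $B^{(13)}=B_a$.

These three baskets have volume at most $\frac1{420}+\frac1{2520}$ and indices at most $11$. A further prime packing would lower the volume by at least $\frac1{10\cdot11\cdot21}>\frac1{2520}$. Hence $B=B^{(13)}$. This contradicts \eqref{Miy} or Corollary \ref{two}.
\end{proof}

\begin{lem}\label{easy}
$P_{18}$, $P_{20}$ and $P_{21}$ are at least $2$.
\end{lem}

\begin{proof}
Suppose that $P_m\leq 1$, where $m\in\{18,20,21\}$. Assumption \ref{ass} holds, so $\e_7\leq 5$ by \eqref{e7}, and $\tau\leq P_5+P_6$ by \eqref{e6}. The point $(7,17)$ contributes $1$ to $\e_7$, and each of $(5,17)$, $(8,19)$ contributes $2$. Each point of Table II contributes at least $1$ to $\e_8$. The point $(4,19)$ occurs at most once, as $n_5\leq 3$. The tables therefore give
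\begin{gather*}
w_{18}(B^{(20)})\geq-\tfrac{15}{17}-\tau,\qquad w_{20}(B^{(20)})\geq-\tfrac{22}{19}-\tau,\\
w_{21}(B^{(20)})\geq-\tfrac{20}{19}-\tfrac32\e_8-3\tau .
\end{gather*}
For $m=18$, \eqref{key} yields $P_{18}\geq 2-\frac{15}{17}>1$. For $m=20,21$ we have $P_8\leq 1$ by Corollary \ref{red}(i), and $P_9+\e_8+\tau\leq P_5+P_6+1$ by \eqref{e8}. Then \eqref{key} yields, respectively,
\begin{align*}
2P_{20}&\geq 6-2-\tfrac{22}{19}>2,\\
2P_{21}&\geq 6-\tfrac52-\tfrac{20}{19}+\tfrac32(P_5+P_6-\tau)>2 .
\end{align*}
Each of these contradicts $P_m\leq 1$.
\end{proof}

\begin{lem}\label{p19}
$P_{19}\geq 2$.
\end{lem}

\begin{proof}
Suppose that $P_{19}\leq 1$. Then Assumption \ref{ass} holds and $P_8\leq 1$. The hypersurfaces in Theorem \ref{BDY}(ii) have $P_{19}=5$, and $w_{19}$ vanishes on the two baskets listed there. So $K^3>\frac1{420}$, and \eqref{key} gives
\begin{equation}\label{S}
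S:=-w_{19}(B^{(18)})>1+P_4+P_5+P_{11}.
\end{equation}
Write $S=S_1+S_2+S_3+S_4$, where the four terms collect the points of Tables I--IV. Unpacking each point of index at most $18$, we read off from the tables that
\begin{align*}
S_1&\leq\tfrac13\zeta+\tfrac3{17}(\kappa-\zeta)\leq\tfrac13\kappa,&
S_2&\leq\min\{\tfrac23\e_8,\tfrac5{13}\mu\},\\
S_3&\leq\min\{\tfrac13\eta-\tfrac43\e_{10},\ \tfrac23\gamma-\tfrac{12}{17}\e_{10}\},&
S_4&\leq\tfrac23n_5+\tau ,
\end{align*}
where $\mu$ is the multiplicity of $(2,5)$ in $B^{(12)}$. Moreover:
\begin{itemize}
\item $S_2\leq 0$ unless $(5,13)\in B^{(13)}$;
\item $S_3\leq\frac3{11}\gamma$ if $\eta+\gamma\leq 2$, since $(5,18)$ cannot then occur;
\item $S_4\leq\frac23\xi$ if $\tau=0$.
\end{itemize}
\medskip

\noindent{\bf Step 1.} We show that $\tau=P_3=P_4=P_5=0$.

We have $3S\leq\e_7+2\e_8+2n_5+3\tau$. By \eqref{e6}--\eqref{e8} and \eqref{S},
\begin{equation}\label{s1}
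5(P_6-P_3)+P_5+P_8>3P_4+P_7+2P_9+3P_{11}+4\tau .
\end{equation}
If $P_3=1$, then $P_9\geq 1$, and \eqref{s1} fails. If $\tau=1$, then \eqref{e6} gives $P_4=1$ or $P_5=P_6=1$. So $P_4+P_{11}\geq 1$, and \eqref{s1} fails again. Thus $P_3=\tau=0$.

Now $3S\leq\e_7+2(\e_8+\xi)-4\e_{10}$. By \eqref{e7}, \eqref{e8} and \eqref{b},
\begin{equation}\label{s2}
3(P_6+P_7+P_8)>7P_4+3P_5+5P_{11}+6\e_{10}.
\end{equation}
If $P_4=1$, this forces $P_7=1$; but then $P_{11}\geq 1$, and \eqref{s2} fails. If $P_5=1$, then $P_{14}\leq P_{19}\leq 1$. Theorem \ref{t2} gives $P_{12}\geq 2$, so $P_7=0$. As $P_{11}\geq P_6$, \eqref{s2} fails once more. So $P_4=P_5=0$, and \eqref{init}--\eqref{e8} give
$$n_5=P_6-P_7,\qquad n_4=\chi-n_5,\qquad \mu=\chi-4P_6+P_9+\eta-\e_{12}.$$

\noindent{\bf Step 2.} The following situation will arise twice:
\begin{equation}\label{dag}
\kappa=2,\qquad \zeta=\e_8=1,\qquad \xi=\e_{10}=\e_{11}=\e_{12}=0 .
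\end{equation}
In it, the points of $B^{(18)}$ from Table I are either $(4,9)$ and $(3,7)$, or $(7,16)$. So $S_1\leq\frac12$ and $S_3=S_4=0$, and \eqref{S} forces $(7,18)\in B^{(18)}$. Hence $w_{14}(B^{(18)})\geq\frac53+\frac43$. By \eqref{key}, we conclude that \eqref{dag} implies
\begin{equation}\label{dag2}
\e_{13}=1\qquad\text{and}\qquad P_{14}+2P_{12}>5 .
\end{equation}

\noindent{\bf Step 3.} We go through the three possible values of $(P_6,P_7)$.
\medskip

\noindent{\bf Case 1.} $P_6=P_7=0$.

By \eqref{s1} and \eqref{s2}, $P_8=1$ and $P_9=P_{11}=\e_{10}=0$. So $\xi=0$ and $\zeta=\e_8=1$. From $3<3S\leq\e_7+2=\chi+1$ we get $\chi=3$ and $\kappa+\eta=2$. Equations \eqref{c}, \eqref{d} and \eqref{g} read
$$P_{12}=2-\e_{11}=P_{13}+\e_{12}+\kappa,\qquad P_{14}=2+P_{13}-\alpha-\e_{13}.$$
If $\kappa=2$, then \eqref{dag} holds with $P_{12}=2$ and $P_{13}=0$. So $P_{14}=1$, contrary to \eqref{dag2}. If $\kappa=1$, then \eqref{S} requires both $\gamma=1$ and $\e_{13}\geq 1$. So $P_{12}=1$, $P_{13}=0$ and $P_{14}\leq 1$, contrary to Theorem \ref{t2}.
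\medskip

\noindent{\bf Case 2.} $P_6=P_7=1$.

Here $\xi=0$, and $P_{19}\leq 1$ gives $P_{12}=P_{13}=1$. By \eqref{d} and \eqref{e7}, $\kappa=2-\e_{12}$ and $\eta=\chi-P_8+\e_{12}$. Hence $S_1\leq\frac23$, and \eqref{avail} gives $\gamma+\e_{12}\leq P_8$.

Suppose that $P_8=0$. Then $S\leq\frac23+\frac23(1-P_9)-\frac{12}{17}\e_{10}$, so $P_9=P_{11}=\e_{10}=0$. Equation \eqref{c} gives $\chi=3$ and $\e_{11}=0$, so \eqref{dag} holds. Then \eqref{g} gives $P_{14}=2$, contrary to \eqref{dag2}.

Suppose that $P_8=1$. Then $\e_{11}=\chi-4+2P_{11}+\e_{10}\geq 0$, which with \eqref{s2} gives $P_{11}+\e_{10}=1$. We have $\mu\leq 1+P_9$ and $\e_8=2-P_9$, so $S_2\leq\frac23$. If $P_{11}=1$, then $S\leq 3\cdot\frac23=2$. If $\e_{10}=1$, then $\gamma\leq\e_{11}=0$ and $S\leq\frac43-\frac{12}{17}<1$. Both contradict \eqref{S}.
\medskip

\noindent{\bf Case 3.} $P_6=1$ and $P_7=0$.

Here $n_5=1$ and $\eta+\xi+\gamma\leq\chi-1\leq 2$. By \eqref{s2}, $\e_{10}=0$ and $P_{11}\leq P_8$. If $P_{11}=1$, then $\zeta+\xi+\e_8=2$, $\gamma\leq 1$ and $\kappa\leq 3-\gamma$. So $S\leq\frac43+\frac6{17}+\frac3{11}<2$, contrary to \eqref{S}.

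Thus $P_{11}=0$, $\eta=1+P_{10}$ and
\begin{equation}\label{last}
P_{10}+\xi+\gamma\leq\chi-2\leq 1 .
\end{equation}
Since $\gamma\leq P_{10}+\xi$ by \eqref{f}, we get $\gamma=0$. If $\xi=1$, no $(1,4)$ or $(1,5)$ remains in $B^{(9)}$, so $(2,9)$ is not packed further. Hence $S_4=\frac13\xi$, and
$$S\leq\tfrac13(P_8+P_9)+\tfrac3{17}(\kappa-\zeta)+S_2,$$
where
$$\kappa-\zeta=\chi-2P_8-P_9-P_{10}+\xi,\quad \e_8=1+P_8-P_9,\quad \mu\leq P_9+P_{10}-\e_{12}.$$
Using \eqref{last} and $\xi\leq P_8+P_9$, we find
$$\begin{array}{c|cccc}
(P_8,P_9)&(0,0)&(0,1)&(1,0)&(1,2)\\ \hline
S\leq&\frac9{17}+\frac5{13}&\frac13+\frac9{17}&\frac13+\frac5{13}&1
\end{array}$$
None of these bounds exceeds $1$, so $P_8=P_9=1$.

Now $\kappa\geq\zeta$ and \eqref{last} give $\chi=3$ and $P_{10}=0$. Since $\frac23+\frac3{17}<1$, we need $S_2>0$. So $(5,13)\in B^{(13)}$, and $\beta=\e_{12}=0$. By \eqref{c}, \eqref{f} and \eqref{g},
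$$P_{12}=1+\xi-\alpha,\qquad P_{14}\leq 1+\xi-2\alpha .$$
Theorem \ref{t2} forces $\xi=1$ and $\alpha=0$, and so $B^{(13)}=B_b$. Its volume is $\frac1{420}+\frac1{16380}$, and a further prime packing would lower this by at least $\frac1{9\cdot13\cdot22}$. Hence $B=B_b$, which contradicts Corollary \ref{two}.
\end{proof}

\begin{thm}\label{t3}
$P_m\geq 2$ for all $m\geq 18$.
\end{thm}

\begin{proof}
Suppose not, and let $m\geq 18$ be minimal with $P_m\leq 1$. Then $m\geq 22$ by Lemmas \ref{easy} and \ref{p19}, and Assumption \ref{ass} holds. By minimality $P_3=P_4=0$.

If $m\geq 23$, then also $P_5=0$, so $\tau=0$; and $P_{10}\leq 1$ by Corollary \ref{red}(i). If $m=22$, then $P_{10}\leq 1$ because $P_{12}\geq 1$, and Theorem \ref{t2} gives
\begin{equation}\label{22}
P_{12}=1\ \Longrightarrow\ P_{14}\geq 2\ \Longrightarrow\ P_8=0 .
\end{equation}
In this case too $\tau=0$. Indeed, otherwise $P_5=P_6=1$ and $P_7=n_5=0$. Then $P_{10}>0$, so $P_{12}=1$ and $P_8=0$. Now \eqref{e12} gives $\eta\geq\chi-1>n_4$, contrary to \eqref{avail}.

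We may therefore apply Lemma \ref{window}. Put $D=14(\Theta-P_6-P_7)$. Since $K^3\geq\frac1{420}$ and $P_m\leq 1$,
\begin{equation}\label{D0}
D\geq 14P_{m-12}+\tfrac15(m-6)(m-7)-14 .
\end{equation}
On the other hand
$$14\Theta\leq 8\e_7+4\eta+7\e_8+6\zeta+\tfrac{14}3\xi+2\e_{10}+5\e_{11}+\gamma .$$
Substituting \eqref{e7}, \eqref{e8}, \eqref{a} and \eqref{b}, and then \eqref{c}, we obtain
\begin{align}
D&\leq 8\chi+5P_6+4P_7+5P_8+4P_{10}-10P_{11}\label{D1}\\
&\qquad-8\e_{10}-\tfrac43\xi+5\e_{11}+\gamma\notag\\
&\leq 39-5P_{12}+4P_{10}+\tfrac{11}3\xi+\gamma-3\e_{10}.\label{D2}
\end{align}
As $n_4+n_5\leq 3$, both $\xi$ and $\gamma$ are at most $1$. So $D<43$, and \eqref{D0} gives $m\leq 23$.

If $m=23$, then \eqref{D0} and \eqref{D2} force $P_{11}=\e_{10}=0$ and $P_{10}=\xi=1$. So $n_5=P_6=1$, $P_7=0$ and $\eta=2$. Then $\eta+\xi>n_4$, contrary to \eqref{avail}.

If $m=22$, then $D\geq 34+14P_{10}$. By \eqref{D2}, $P_{10}=0$ and $P_{12}=1$. Hence $P_5=0$, and $P_8=0$ by \eqref{22}. We have $\gamma\leq\e_{11}\leq P_{11}+\xi$ by \eqref{f}, and $P_7+\xi\leq P_6\leq 1$ by \eqref{e6}. So \eqref{D1} gives $D\leq 24+5+\frac{14}3<34$, a contradiction.
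\end{proof}

Theorems \ref{t1}, \ref{t2} and \ref{t3} together prove Theorem \ref{main}.

\begin{rem}\label{open}
We have not decided whether $P_m\geq 2$ always holds for a fixed $m\in\{14,15,16\}$, nor whether $P_m>0$ always holds for $m=8$ or $m=10$. With $\chi=2$ and $P_2=0$, the basket
$$\{6\times(1,2),2\times(2,5),(5,13),(4,13),(1,4)\}$$
has volume $\frac1{260}$ and $P_{14}=1$, and the basket
$$\{3\times(1,2),(4,9),2\times(3,7),4\times(1,3),(2,7),(1,4)\}$$
has volume $\frac1{252}$ and $P_8=P_{10}=0$. Both satisfy \eqref{Miy}. We do not know whether either is the basket of a 3-fold.
\end{rem}

\end{document}
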